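\documentclass[reqno,12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,graphicx,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\rotamp}[2]{\rotatebox[origin=c]{180}{$#1\&$}}
\newcommand{\parr}{\mathbin{\mathpalette\rotamp\relax}}
\newcommand{\dl}{\delta^l}
\newcommand{\dr}{\delta^r}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tF}{\tilde F}
\newcommand{\step}[1]{\overset{\textup{(#1)}}{=}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

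\title{Universal Copairings and Frobenius-Schur Indicators\\ in Grothendieck-Verdier Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Demirdilek and Schweigert proved, using surface diagrams, that higher Frobenius-Schur indicators are invariants of pivotal Grothendieck-Verdier categories. We give a short equational proof of their theorem in full generality. Every invariant tensor factors uniquely through a coevaluation, and in terms of this factorization the rotation of tensors involves no distributor. Compatibility of a functor with rotation then turns out to be equivalent to its pivotality.

The same factorization gives short proofs of their results on Frobenius algebras. One of these, the criterion in terms of ideals, needs an additional hypothesis. We give counterexamples and a corrected statement.
\end{abstract}

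\tableofcontents

\section{Introduction}

\noindent\textbf{Background.}
A Grothendieck-Verdier category, or GV-category, is a monoidal category with a duality $D$ that need not be rigid \cite{BD}. The finite-dimensional bimodules over a finite-dimensional algebra form an example. A GV-category has two monoidal structures, $(\otimes,1)$ and $(\parr,K)$. They are linked by distributors, which in general are not invertible, and so form a linearly distributive (LD) category \cite{CS97}.

\head{Frobenius-Schur indicators.}
In a pivotal rigid category, the first leg of a tensor $1\to V^{\otimes n}$ can be moved to the last position. Ng and Schauenburg \cite{NS} defined the indicator $\nu_{n,r}(V)$ as the trace of the $r$-th power of this rotation $E^{(n)}_V$, and showed that pivotal equivalences preserve it. Shimizu \cite[Thm.~5.2]{Shi} treated the non-pivotal setting, observing that the rotation needs only one isomorphism between $V$ and its double dual. Demirdilek and Schweigert \cite{DS} extended the definition and the invariance theorem to tensors $1\to V^{\parr n}$ in pivotal GV-categories.

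\head{Problem.}
The rotation is assembled from an evaluation, a coevaluation and a distributor. The proof in \cite{DS} moves a functor past each of these in a three-dimensional graphical calculus. It needs a lemma comparing the functor with the distributor, an auxiliary choice of duals, and separate computations for $n=1$ and $n\geq2$. The later coherence theorem of \cite{DRS} shortens surface computations, but it excludes units, and these occur in every evaluation and coevaluation.

\head{Question.} \textit{Can invariance be proved without following the distributors through the functor?}

\head{Main results.}
It can. We reprove the following result, which is \cite[Thms.~4.17 and 4.21]{DS}.

\begin{mainthm}
Let $F\colon\cC\to\cD$ be a $k$-linear pivotal Frobenius LD-functor between $k$-linear pivotal GV-categories with finite-dimensional hom-spaces. For $V\in\cC$ and $n\geq1$, the induced map
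\[
\tF_n\colon \Hom_\cC(1,V^{\parr n})\longrightarrow\Hom_\cD(1,(FV)^{\parr n})
\]
intertwines $E^{(n)}_V$ and $E^{(n)}_{FV}$. If $F$ is fully faithful and its structure morphisms $1\to F1$ and $F(X\parr Y)\to FX\parr FY$ are invertible, then $\nu_{n,r}(V)=\nu_{n,r}(FV)$ for all $n,r\geq1$.
\end{mainthm}

The proof also gives a converse: a Frobenius LD-functor that commutes with the rotations $\Hom(1,X\parr Y)\to\Hom(1,Y\parr X)$ is pivotal (Proposition~\ref{prop:rotation}).

The other principal results of \cite{DS} concern Frobenius algebras in LD-categories, a notion studied earlier in \cite{Egg,FSSW}. We treat them as well:
\begin{itemize}[itemsep=0pt]
\item Theorem~\ref{thm:relations}: one Frobenius relation implies the other.
\item Theorem~\ref{thm:ideals}: Frobenius forms are detected by ideals. This corrects \cite[Thm.~3.30]{DS}, which does not hold as stated (Examples~\ref{ex:counter}).
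\item Theorem~\ref{thm:modules}: modules and comodules form isomorphic categories.
\end{itemize}

\head{Proof techniques.}
Every $f\colon1\to X\parr Y$ equals $(X\parr g)\circ c_X$ for a unique $g\colon DX\to Y$, where $c_X$ is the coevaluation. Rotating $f$ amounts to putting $g$ on a leg of $c_{DX}$ instead. So it suffices to know what $F$ does to $c_X$ and $c_{DX}$, and this is recorded in the definition of its duality transformation. The factorization takes one pentagon axiom to prove. Once it and the duality transformation are available, distributors play no further role.

The factorization is a case of a standard adjunction \cite{CS97,FSSW}, which we prove from the axioms. The closest precedent for our argument is \cite[\S4]{NS}, where tensors are parametrized by $g$ in order to prove the first of two compatibility lemmas. We use this parametrization throughout, and the two lemmas and the diagram joining them become one two-line comparison.

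\head{Overview.}
Section~\ref{sec:prelim} fixes notation and proves two lemmas on duals. Section~\ref{sec:frob} treats Frobenius algebras. Section~\ref{sec:FS} proves the Main Theorem and is independent of Section~\ref{sec:frob}. Appendix~\ref{app} lists the coherence axioms.

\section{Categorical preliminaries}\label{sec:prelim}

\subsection{Linearly distributive categories and their functors}

\begin{definition}[\cite{CS97}]
An \emph{LD-category} is a category with two monoidal structures $(\otimes,1)$ and $(\parr,K)$ and natural transformations
\[
\dl_{X,Y,Z}\colon X\otimes(Y\parr Z)\to(X\otimes Y)\parr Z,\qquad
\dr_{X,Y,Z}\colon (X\parr Y)\otimes Z\to X\parr(Y\otimes Z)
\]
that satisfy the axioms \eqref{T} and \eqref{P1}--\eqref{P6} of Appendix~\ref{app}.
\end{definition}

We omit the associators and unitors of each monoidal structure from the notation, as Mac Lane's theorem permits. Distributors are never omitted, and no coherence theorem for them is assumed. The \emph{mirror image} of an argument is obtained by reversing both products, which exchanges $\dl$ and $\dr$.

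\begin{definition}[{\cite[Def.~2.13]{DS}}]
A \emph{Frobenius LD-functor} is a functor $F$ between LD-categories with a lax $\otimes$-monoidal structure $(\varphi^2,\varphi^0)$ and an oplax $\parr$-monoidal structure $(\upsilon^2,\upsilon^0)$, such that
\begin{equation}\label{eq:Frob}
(\varphi^2_{X,Y}\parr FZ)\circ\dl\circ(FX\otimes\upsilon^2_{Y,Z})
=\upsilon^2_{X\otimes Y,Z}\circ F(\dl)\circ\varphi^2_{X,Y\parr Z}
\end{equation}
and its mirror image hold.
\end{definition}

Such a functor sends a \emph{copairing} $f\colon1\to X\parr Y$ to
\[
\tF(f):=\upsilon^2_{X,Y}\circ F(f)\circ\varphi^0\colon\;1\longrightarrow FX\parr FY.
\]
Since $\upsilon^2$ is natural, all $a\colon X\to X'$ and $b\colon Y\to Y'$ satisfy
\begin{equation}\label{eq:Fnat}
\tF\big((a\parr b)\circ f\big)=(Fa\parr Fb)\circ\tF(f).
\end{equation}

\subsection{Dual objects}

\begin{definition}
A \emph{dual pair} consists of objects $X,Y$ and morphisms $c\colon1\to X\parr Y$ and $e\colon Y\otimes X\to K$ that satisfy the snake equations
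\begin{equation}\label{eq:snake}
(X\parr e)\circ\dr\circ(c\otimes X)=\id_X,\qquad
(e\parr Y)\circ\dl\circ(Y\otimes c)=\id_Y.
\end{equation}
Then $Y$ is a \emph{left dual} of $X$, and $X$ is a \emph{right dual} of $Y$.
\end{definition}

\begin{lemma}\label{lem:adj}
Let $(X,Y,c,e)$ be a dual pair. For $h\colon Y\otimes M\to N$ and $f\colon M\to X\parr N$, put
\[
h^\sharp:=(X\parr h)\circ\dr_{X,Y,M}\circ(c\otimes M),\qquad
f^\flat:=(e\parr N)\circ\dl_{Y,X,N}\circ(Y\otimes f).
\]
These are inverse bijections $\Hom(Y\otimes M,N)\cong\Hom(M,X\parr N)$, natural in $M$ and $N$.

In particular, $c$ is a \emph{universal copairing}: every $f\colon1\to X\parr N$ equals $(X\parr g)\circ c$ for a unique $g\colon Y\to N$, namely $g=f^\flat$.
\end{lemma}

\begin{proof}
Put $u_M:=\dr\circ(c\otimes M)$ and $v_N:=(e\parr N)\circ\dl$. Both families are natural, so
\[
f^{\flat\sharp}=(X\parr v_N)\circ u_{X\parr N}\circ f,\qquad
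h^{\sharp\flat}=h\circ v_{Y\otimes M}\circ(Y\otimes u_M).
\]
We compute
\begin{align*}
(X\parr v_N)\circ u_{X\parr N}
&\step{I}(X\parr e\parr N)\circ(\dr\parr N)\circ\dl\circ\big(c\otimes(X\parr N)\big)\\
&\step{II}\big((X\parr e)\circ\dr\circ(c\otimes X)\big)\parr N,\\[1ex]
v_{Y\otimes M}\circ(Y\otimes u_M)
&\step{III}\big(e\parr(Y\otimes M)\big)\circ\dr\circ(\dl\otimes M)\circ(Y\otimes c\otimes M)\\
&\step{IV}\big((e\parr Y)\circ\dl\circ(Y\otimes c)\big)\otimes M.
\end{align*}
Steps (I) and (III) are the pentagons \eqref{P6} and \eqref{P5}. Step (II) is naturality of $\dl$ together with $\dl_{1,X,N}=\id$. Step (IV) is naturality of $\dr$ together with $\dr_{K,Y,M}=\id$. Both results are identities by \eqref{eq:snake}. The last assertion is the case $M=1$, since $\dr_{X,Y,1}=\id$ gives $u_1=c$.
\end{proof}

\begin{remark}
The Main Theorem needs only the case $M=1$. There the second computation is the snake equation itself, so \eqref{P6} is the only distributor pentagon used.
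\end{remark}

The next lemma is well known \cite{CS99,DP,DS}. We need it only to define the duality transformation.

\begin{lemma}\label{lem:duals}
Let $F$ be a Frobenius LD-functor and $(X,Y,c,e)$ a dual pair. Then $FX$, $FY$, $\tF(c)$ and $\tilde e:=\upsilon^0\circ F(e)\circ\varphi^2$ form a dual pair.
\end{lemma}

\begin{proof}
By \eqref{eq:Frob} and the naturality of $\varphi^2$ and $\upsilon^2$, the morphism $(\tilde e\parr FY)\circ\dl\circ(FY\otimes\tF(c))$ equals
\[
\big[(\upsilon^0\parr FY)\circ\upsilon^2_{K,Y}\big]\circ
F\big[(e\parr Y)\circ\dl\circ(Y\otimes c)\big]\circ
\big[\varphi^2_{Y,1}\circ(FY\otimes\varphi^0)\big].
\]
The three brackets are identities by counitality, \eqref{eq:snake} and unitality, respectively. The other snake equation is the mirror image.
\end{proof}

\subsection{Grothendieck-Verdier categories}

A \emph{GV-category} is a monoidal category with an object $K$, an antiequivalence $D$ and natural bijections $\Hom(X\otimes Y,K)\cong\Hom(X,DY)$. Equivalently, it is an LD-category in which every object has a left and a right dual \cite{CS97,FSSW}. The Main Theorem is formulated in terms of the second description, which we therefore adopt.

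We write $(X,DX,c_X,e_X)$ for the chosen left dual of $X$. On a morphism $a\colon X\to X'$, the duality functor is given by $Da=\big((a\parr DX)\circ c_X\big)^\flat$. In other words, $Da$ is characterized by
\begin{equation}\label{eq:slide}
(a\parr DX)\circ c_X=(X'\parr Da)\circ c_{X'}.
\end{equation}

\section{LD-Frobenius algebras}\label{sec:frob}

In an LD-category, algebras and modules refer to $\otimes$, while coalgebras and comodules refer to $\parr$.

\subsection{Frobenius relations}

Suppose that $A$ is both an algebra $(A,\mu,\eta)$ and a coalgebra $(A,\Delta,\epsilon)$. Put
\[
\Theta_l:=(\mu\parr A)\circ\dl\circ(A\otimes\Delta),\qquad
\Theta_r:=(A\parr\mu)\circ\dr\circ(\Delta\otimes A).
\]
We call $A$ a \emph{Frobenius algebra} if $\Theta_l=\Theta_r=\Delta\circ\mu$. The following is \cite[Thm.~3.18]{DS}. As there, the idea comes from \cite[Lemma~A1]{PS}.

\begin{theorem}\label{thm:relations}
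If $\Theta_l=\Theta_r$, then $A$ is a Frobenius algebra.
\end{theorem}

\begin{proof}
Naturality, \eqref{T} and unitality give $\Theta_r\circ(A\otimes\eta)=\Delta$, and hence $\Theta_l\circ(A\otimes\eta)=\Delta$. Naturality, \eqref{P1} and associativity give
\[
\Theta_l\circ(\mu\otimes A)=(\mu\parr A)\circ\dl\circ(A\otimes\Theta_l).
\]
Precomposing with $A\otimes A\otimes\eta$ yields $\Delta\circ\mu=\Theta_l$.
\end{proof}

\subsection{Frobenius forms}

Let the category be abelian, with both products additive in each variable. Let $A$ be an algebra with a right dual ${}^*\!A$. A form $\lambda\colon A\to K$ is \emph{Frobenius} if
\[
\psi:=(\lambda\circ\mu)^\sharp\colon A\longrightarrow{}^*\!A
\]
is invertible. A \emph{weak left ideal} is a morphism $\phi\colon I\to A$ of left $A$-modules. It is a \emph{left ideal} if $\phi$ is monic, and it \emph{lies in} $\ker\lambda$ if $\lambda\circ\phi=0$. The idea of testing the ideal $\ker\psi$ is taken from \cite[Thm.~5.3]{WY} and \cite{DS}.

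\begin{theorem}\label{thm:ideals}
The following are equivalent:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The morphism $\psi$ is monic.
\item Every weak left ideal lying in $\ker\lambda$ is the zero morphism.
\item Every left ideal lying in $\ker\lambda$ is zero.
\end{enumerate}
If $A$ and ${}^*\!A$ have the same finite length, these conditions hold if and only if $\lambda$ is Frobenius. This applies to every algebra of finite length in an abelian GV-category. For an arbitrary algebra in an abelian GV-category, $\lambda$ is Frobenius if and only if $\ker\lambda$ contains neither a nonzero left ideal nor a nonzero right ideal.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:adj}, every morphism $\phi\colon I\to A$ satisfies
\begin{equation}\label{eq:test}
\psi\circ\phi=0\iff\lambda\circ\mu\circ(A\otimes\phi)=0.
\end{equation}
If $\phi$ is a weak left ideal lying in $\ker\lambda$, then $\mu\circ(A\otimes\phi)$ factors through $\phi$, so $\psi\circ\phi=0$. Thus (i) implies (ii), which clearly implies (iii).

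Assume (iii). Let $\phi\colon I\to A$ be the kernel of $\psi$, and put $m:=\mu\circ(A\otimes\phi)$. Then $\lambda\circ m=0$ by \eqref{eq:test}. Consequently,
\[
\lambda\circ\phi=\lambda\circ m\circ(\eta\otimes I)=0,\qquad
\lambda\circ\mu\circ(A\otimes m)=\lambda\circ m\circ(\mu\otimes I)=0.
\]
By \eqref{eq:test}, the second equation says that $m$ factors through the monomorphism $\phi$. So $\phi$ is a left ideal lying in $\ker\lambda$, and $I=0$. This proves (i).

A monomorphism between objects of the same finite length is invertible. In a GV-category, ${}^*(-)$ is an antiequivalence, so it preserves length. Moreover, every morphism out of ${}^*\!A$ is then, up to an isomorphism of its target, of the form ${}^*\phi$ with $\phi\colon U\to A$. The bijection $\Hom(U\otimes A,K)\cong\Hom(A,{}^*U)$ is natural in $U$, so ${}^*\phi\circ\psi=0$ if and only if $\lambda\circ\mu\circ(\phi\otimes A)=0$. By the mirror image of \eqref{eq:test} and of the equivalence just proved, $\psi$ is epic precisely when $\ker\lambda$ contains no nonzero right ideal.
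\end{proof}

In \cite[Thm.~3.30]{DS}, condition (iii) alone is claimed to make $\psi$ invertible. The step that fails is the vanishing of the cokernel.

\begin{examples}\label{ex:counter}
\begin{enumerate}[label=(\roman*)]
\item Take abelian groups with $\parr=\otimes$, the algebra $A=\mathbb Z$ and the form $\lambda=2$. Then $\ker\lambda=0$, but $\psi=2$ is not invertible.
\item The one-sided criterion also fails in GV-categories. The abelian category $\mathsf{Vect}_k\times\mathsf{Vect}_k^{\mathrm{op}}$ is a GV-category, a case of Chu's construction \cite[Appendix]{Barr}, with
\[
(V,W)\otimes(V',W')=\big(V\otimes V',\;\Hom(V,W')\oplus\Hom(V',W)\big),
\]
$1=(k,0)$, $K=(0,k)$ and $D(V,W)=(W,V)$. A $k$-algebra $S$ gives an algebra $A=(S,S)$, whose multiplication consists of that of $S$ and the map $x\mapsto(a\mapsto xa,\ b\mapsto bx)$. A form is an element $w\in S$, and then $\psi=(b\mapsto bw,\ a\mapsto wa)$. Choose $S$ and $w$ such that $w$ has a right inverse but no left inverse. The first component of $\psi$ is injective and the second is surjective, so $\psi$ is monic. It is not invertible.
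\end{enumerate}
\end{examples}

\subsection{Modules and comodules}

The following is \cite[Thm.~3.40]{DS}, which extends a theorem of Abrams \cite{Abr}. We use the argument of Eilenberg and Moore \cite{EM} for a monad with a right adjoint.

\begin{theorem}\label{thm:modules}
For a Frobenius algebra $A$, the categories of left $A$-modules and left $A$-comodules are isomorphic, compatibly with the forgetful functors.
\end{theorem}

\begin{proof}
Put $c:=\Delta\circ\eta$ and $e:=\epsilon\circ\mu$. Inserting $\eta$ into the Frobenius relations gives
\[
(A\parr\mu)\circ\dr\circ(c\otimes A)=\Delta=(\mu\parr A)\circ\dl\circ(A\otimes c).
\]
Applying $\epsilon$ shows that $(A,A,c,e)$ is a dual pair, and the first equation reads $\mu^\sharp=\Delta$. Lemma~\ref{lem:adj} thus gives a bijection $\beta\mapsto\beta^\sharp$ from morphisms $A\otimes M\to M$ to morphisms $M\to A\parr M$. We show that it matches actions with coactions.

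By \eqref{P2} and naturality, $(h\otimes M)^\sharp=\dr\circ(h^\sharp\otimes M)$ for every $h\colon A\otimes L\to N$. We use this for $h=\mu$, and then for $h=\Delta$ with $L=1$:
\begin{align*}
(\mu\otimes M)^{\sharp\sharp}
&=(A\parr\dr)\circ\dr\circ\big(((A\parr\Delta)\circ c)\otimes M\big)\\
&\step{I}\dr_{A\parr A,A,M}\circ\big(((\Delta\parr A)\circ c)\otimes M\big)
=\big(\Delta\parr(A\otimes M)\big)\circ\dr\circ(c\otimes M).
\end{align*}
Step (I) is \eqref{P4} and coassociativity. By naturality of $\sharp$, we obtain
\[
\big(\beta\circ(\mu\otimes M)\big)^{\sharp\sharp}=(\Delta\parr M)\circ\beta^\sharp,\qquad
\big(\beta\circ(A\otimes\beta)\big)^{\sharp\sharp}=(\beta^\sharp\circ\beta)^\sharp=(A\parr\beta^\sharp)\circ\beta^\sharp.
\]
So $\beta$ is associative if and only if $\beta^\sharp$ is coassociative. From $(\epsilon\parr A)\circ c=\eta$ and \eqref{T} we get $(\epsilon\parr M)\circ\beta^\sharp=\beta\circ(\eta\otimes M)$, so the unit axioms correspond as well. Finally, for $a\colon M\to M'$, applying $\sharp$ turns the equation $a\circ\beta=\beta'\circ(A\otimes a)$ into $(A\parr a)\circ\beta^\sharp=(\beta')^\sharp\circ a$.
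\end{proof}

\section{Higher Frobenius-Schur indicators}\label{sec:FS}

Let $\cC$ and $\cD$ be pivotal GV-categories \cite{BD}. A pivotal structure is a natural isomorphism $\rho\colon\id\to D^2$ subject to compatibility conditions, which we will not need. Let $F\colon\cC\to\cD$ be a Frobenius LD-functor.

\subsection{Pivotal functors}

By Lemmas~\ref{lem:adj} and \ref{lem:duals}, both $c_{FX}$ and $\tF(c_X)$ are universal copairings with first leg $FX$. Hence there is a unique isomorphism $\zeta_X\colon DFX\to FDX$ with
\begin{equation}\label{eq:zeta}
\tF(c_X)=(FX\parr\zeta_X)\circ c_{FX}.
\end{equation}
Its inverse $\xi_X$ is the \emph{duality transformation} of \cite[Def.~4.10]{DS}.

\begin{definition}[{\cite[Def.~4.12]{DS}}]
The functor $F$ is \emph{pivotal} if $F(\rho_X)=\xi_{DX}^{-1}\circ D(\xi_X)\circ\rho_{FX}$ for all $X\in\cC$. Taking inverses, this condition reads
\begin{equation}\label{eq:piv}
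F(\rho_X^{-1})\circ\zeta_{DX}=\rho_{FX}^{-1}\circ D(\zeta_X).
\end{equation}
\end{definition}

\subsection{Rotation of copairings}

\begin{definition}\label{def:rotation}
The \emph{rotation} $R\colon\Hom(1,X\parr Y)\to\Hom(1,Y\parr X)$ sends $f$ to the composite
\[
1\xrightarrow{\;c_{DX}\;}DX\parr D^2X\xrightarrow{\;f^\flat\,\parr\,\rho_X^{-1}\;}Y\parr X,
\qquad\text{where } f^\flat=(e_X\parr Y)\circ\dl\circ(DX\otimes f).
\]
\end{definition}

The map $f\mapsto f^\flat$ is called $B^{X,Y}$ in \cite[Lemma~4.16]{DS}. For $\parr=\otimes$, the rotation is the map $E_{XY}$ in the form given in \cite[Lemma~3.4]{NS}.

By Lemma~\ref{lem:adj}, the rotation is described completely by the distributor-free rule
\begin{equation}\label{eq:R}
R\big((X\parr g)\circ c_X\big)=(g\parr\rho_X^{-1})\circ c_{DX}\qquad\text{for }g\colon DX\to Y.
\end{equation}
In particular, every $b\colon Y\to Y'$ satisfies
\begin{equation}\label{eq:Rnat}
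R\big((X\parr b)\circ f\big)=(b\parr X)\circ R(f).
\end{equation}

\begin{prop}\label{prop:rotation}
Let $X\in\cC$. Equation \eqref{eq:piv} holds if and only if $\tF(R(f))=R(\tF(f))$ for all $Y\in\cC$ and all $f\colon1\to X\parr Y$.
\end{prop}

\begin{proof}
Write $f=(X\parr g)\circ c_X$. By \eqref{eq:Fnat} and \eqref{eq:zeta}, we have $\tF(f)=\big(FX\parr(Fg\circ\zeta_X)\big)\circ c_{FX}$. Therefore
\begin{alignat*}{2}
\tF(R(f))&\step{I}\big(Fg\parr F(\rho_X^{-1})\big)\circ\tF(c_{DX})
&&\step{II}\big(Fg\parr[F(\rho_X^{-1})\circ\zeta_{DX}]\big)\circ c_{FDX},\\
R(\tF(f))&\step{III}\big((Fg\circ\zeta_X)\parr\rho_{FX}^{-1}\big)\circ c_{DFX}
&&\step{IV}\big(Fg\parr[\rho_{FX}^{-1}\circ D(\zeta_X)]\big)\circ c_{FDX}.
\end{alignat*}
Steps (I) and (III) are the rule \eqref{eq:R}, combined in (I) with \eqref{eq:Fnat}. Step (II) is \eqref{eq:zeta} for the object $DX$, and step (IV) is \eqref{eq:slide} for $a=\zeta_X$.

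The square brackets contain the two sides of \eqref{eq:piv}, which proves one implication. For the other, take $g=\id_{DX}$ and use the universality of $c_{FDX}$.
\end{proof}

\subsection{Invariance of the indicators}

Fix $V\in\cC$ and $n\geq1$. Let $V^{\parr n}$ be the right-bracketed power, with $V^{\parr0}=K$, and put $W:=V^{\parr(n-1)}$. Thus $V^{\parr n}=V\parr W$, via the unitor if $n=1$. Let $\alpha_V\colon W\parr V\to V^{\parr n}$ be the canonical rebracketing. The operator that is defined pictorially in \cite[\S4.3]{DS} is, as a formula,
\[
E_V^{(n)}\colon\Hom(1,V^{\parr n})\longrightarrow\Hom(1,V^{\parr n}),\qquad f\longmapsto\alpha_V\circ R(f).
\]

\begin{definition}
Suppose that $\cC$ is $k$-linear, with bilinear products and finite-dimensional hom-spaces. For $n,r\geq1$, the \emph{$(n,r)$-th Frobenius-Schur indicator} of $V$ is
\[
\nu_{n,r}(V):=\operatorname{Tr}\big((E_V^{(n)})^r\big).
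\]
\end{definition}

Let $\upsilon^n\colon F(V^{\parr n})\to(FV)^{\parr n}$ be the iterate of $\upsilon^2$, with $\upsilon^1=\id$. The map in the Main Theorem is $\tF_n(f):=\upsilon^n\circ F(f)\circ\varphi^0$.

\begin{proof}[Proof of the Main Theorem]
The oplax monoidal structure of $F$ satisfies
\begin{equation}\label{eq:coass}
\upsilon^n=(FV\parr\upsilon^{n-1})\circ\upsilon^2_{V,W},\qquad
\upsilon^n\circ F(\alpha_V)=\alpha_{FV}\circ(\upsilon^{n-1}\parr FV)\circ\upsilon^2_{W,V}.
\end{equation}
For $n=1$, these are the two counit axioms. For $n\geq2$, the first is the definition of $\upsilon^n$, and the second follows by induction from coassociativity. For $f\colon1\to V\parr W$, we find
\begin{align*}
E^{(n)}_{FV}\big(\tF_n(f)\big)
&\step{I}\alpha_{FV}\circ(\upsilon^{n-1}\parr FV)\circ R(\tF(f))\\
&\step{II}\alpha_{FV}\circ(\upsilon^{n-1}\parr FV)\circ\tF(R(f))
\step{III}\tF_n\big(E^{(n)}_V(f)\big).
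\end{align*}
Step (I) uses the first equation of \eqref{eq:coass} and then \eqref{eq:Rnat}. Step (II) is Proposition~\ref{prop:rotation}, and step (III) is the second equation of \eqref{eq:coass}.

If $F$ is fully faithful and $\varphi^0$ and $\upsilon^2$ are invertible, then $\tF_n$ is a linear bijection. The operators $E^{(n)}_V$ and $E^{(n)}_{FV}$ are then conjugate, so their powers have the same traces. This applies in particular to every $k$-linear pivotal Frobenius LD-equivalence.
\end{proof}

\begin{remark}
The morphism $\varphi^2$ and the relations \eqref{eq:Frob} served only to make $\zeta_X$ invertible, and the proofs above do not use invertibility once pivotality is written as \eqref{eq:piv}. For any oplax $\parr$-monoidal functor with a morphism $\varphi^0\colon1\to F1$, the morphism $\zeta_X:=\tF(c_X)^\flat$ satisfies \eqref{eq:zeta}; compare the dual construction in \cite{Dem}. The Main Theorem therefore holds for every $k$-linear functor of this kind that satisfies \eqref{eq:piv} at the single object $X=V$.
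\end{remark}

\appendix
\section{Coherence axioms}\label{app}

We list the axioms of \cite{CS97}, with associators and unitors omitted. The four triangles are
\begin{equation}\tag{T}\label{T}
\dl_{1,X,Y}=\id,\qquad\dl_{X,Y,K}=\id,\qquad\dr_{X,Y,1}=\id,\qquad\dr_{K,X,Y}=\id.
\end{equation}
The six pentagons are
\begin{align}
\dl_{W\otimes X,Y,Z}&=\dl_{W,X\otimes Y,Z}\circ(W\otimes\dl_{X,Y,Z}),\tag{P1}\label{P1}\\
\dr_{W,X,Y\otimes Z}&=\dr_{W,X\otimes Y,Z}\circ(\dr_{W,X,Y}\otimes Z),\tag{P2}\label{P2}\\
\dl_{W,X,Y\parr Z}&=(\dl_{W,X,Y}\parr Z)\circ\dl_{W,X\parr Y,Z},\tag{P3}\label{P3}\\
\dr_{W\parr X,Y,Z}&=(W\parr\dr_{X,Y,Z})\circ\dr_{W,X\parr Y,Z},\tag{P4}\label{P4}\\
\dl_{W,X,Y\otimes Z}\circ(W\otimes\dr_{X,Y,Z})&=\dr_{W\otimes X,Y,Z}\circ(\dl_{W,X,Y}\otimes Z),\tag{P5}\label{P5}\\
(W\parr\dl_{X,Y,Z})\circ\dr_{W,X,Y\parr Z}&=(\dr_{W,X,Y}\parr Z)\circ\dl_{W\parr X,Y,Z}.\tag{P6}\label{P6}
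\end{align}

\begin{thebibliography}{FSSW24}

\bibitem[Abr99]{Abr} L.~Abrams. Modules, comodules, and cotensor products over Frobenius algebras. \emph{J. Algebra} 219 (1999), 201--213.

\bibitem[Bar79]{Barr} M.~Barr. \emph{$*$-Autonomous categories}. With an appendix by P.-H.~Chu. Lecture Notes in Math. 752, Springer, 1979.

\bibitem[BD13]{BD} M.~Boyarchenko and V.~Drinfeld. A duality formalism in the spirit of Grothendieck and Verdier. \emph{Quantum Topol.} 4 (2013), 447--489.

\bibitem[CS97]{CS97} J.~R.~B.~Cockett and R.~A.~G.~Seely. Weakly distributive categories. \emph{J. Pure Appl. Algebra} 114 (1997), 133--173.

\bibitem[CS99]{CS99} J.~R.~B.~Cockett and R.~A.~G.~Seely. Linearly distributive functors. \emph{J. Pure Appl. Algebra} 143 (1999), 155--203.

\bibitem[DP08]{DP} B.~Day and C.~Pastro. Note on Frobenius monoidal functors. \emph{New York J. Math.} 14 (2008), 733--742.

\bibitem[Dem26]{Dem} M.~Demirdilek. Grothendieck-Verdier functors. arXiv:2601.14812.

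\bibitem[DRS26]{DRS} M.~Demirdilek, C.~Reiher and C.~Schweigert. Linearly distributive coherence in the absence of units. arXiv:2605.03113.

\bibitem[DS25]{DS} M.~Demirdilek and C.~Schweigert. Surface diagrams for Frobenius algebras and Frobenius-Schur indicators in Grothendieck-Verdier categories. arXiv:2503.13325.

\bibitem[Egg10]{Egg} J.~M.~Egger. The Frobenius relations meet linear distributivity. \emph{Theory Appl. Categ.} 24 (2010), 25--38.

\bibitem[EM65]{EM} S.~Eilenberg and J.~C.~Moore. Adjoint functors and triples. \emph{Illinois J. Math.} 9 (1965), 381--398.

\bibitem[FSSW24]{FSSW} J.~Fuchs, G.~Schaumann, C.~Schweigert and S.~Wood. Grothendieck-Verdier module categories, Frobenius algebras and relative Serre functors. arXiv:2405.20811.

\bibitem[NS07]{NS} S.-H.~Ng and P.~Schauenburg. Higher Frobenius-Schur indicators for pivotal categories. \emph{Contemp. Math.} 441 (2007), 63--90. arXiv:math/0503167.

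\bibitem[PS09]{PS} C.~Pastro and R.~Street. Weak Hopf monoids in braided monoidal categories. \emph{Algebra Number Theory} 3 (2009), 149--207.

\bibitem[Shi15]{Shi} K.~Shimizu. The pivotal cover and Frobenius-Schur indicators. \emph{J. Algebra} 428 (2015), 357--402. arXiv:1309.4539.

\bibitem[WY21]{WY} C.~Walton and H.~Yadav. Filtered Frobenius algebras in monoidal categories. arXiv:2106.01999.

\end{thebibliography}
\end{document}
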